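# Approximate Survey Propagation and the Restored Nishimori Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antenucci, Krzakala, Urbani and Zdeborová introduced approximate survey propagation (ASP) for rank-one matrix estimation with a mismatched model. On numerical evidence, they proposed that tuning its Parisi parameter $s$ to restore the Nishimori condition $M=Q>0$ makes the algorithm both convergent and Bayes-optimal. We settle both hypotheses in the planted Sherrington–Kirkpatrick model, for any finite number of steps of replica symmetry breaking. The first is true: every fixed point with $M\ge Q>0$ is stable. The second is false whenever the noise level is mismatched. We bound the error by that of an explicit clipped linear denoiser. At low noise it exceeds the optimum by at most a factor of about $1.039$, and this factor is attained. We also prove that $M=Q$ can be reached in an explicit region. Finally, wherever inference is possible and approximate message passing is unstable, some $s$ gives a stable fixed point with strictly smaller error.

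## I. Introduction

### A. General motivation

Approximate message passing (AMP) works well when the model that generated the data is known. If the noise is underestimated, replica symmetry can break, and AMP then stops converging. The ASP algorithm of [1] was designed for this situation. Its state evolution is the iteration of the one-step replica symmetry breaking (1RSB) equations, with a free Parisi parameter $s$.

The performance of ASP was explored numerically in [1]. Let $M$ be the overlap of the estimate with the signal and $Q$ its self-overlap. Three statements emerged, none of them proved:

1. If $M=Q>0$, the error equals the Bayes-optimal one.
2. If $M=Q>0$, the algorithm converges point-wise.
3. A suitable $s$ always restores convergence and improves on the error of AMP.

In this paper we disprove the first statement and replace it by sharp bounds (Theorems 2 and 3). We prove the second under the weaker assumption $M\ge Q>0$, in the form of the stability criterion of [1] (Theorem 4). When $M=Q$ and the variance parameters are held at their fixed-point values, ASP reaches the fixed point from a spectral start (Theorem 5). We then construct fixed points with $M=Q$ (Theorem 6) and prove the third statement throughout the unstable region where inference is possible (Theorem 7).

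These results rest on one property of the ASP denoiser $f$: on the positive half-line, $f$ is concave while $\operatorname{artanh}f$ is convex. As a consequence, $f$ crosses the true posterior mean at most once.

### B. The rank-one estimation model and Bayesian setting

We observe
$$Y=\frac{x^{(0)}x^{(0)\top}}{\sqrt N}+\sqrt{\Delta_0}\,\xi ,$$
where $x^{(0)}$ is uniform on $\{\pm1\}^N$. The matrix $\xi$ is symmetric with independent centred Gaussian entries, of variance $1$ off the diagonal and $2$ on it. Inference uses the correct prior and a possibly wrong noise variance $\Delta$. We set
$$J=\Delta_0^{-1/2},\qquad \beta=\frac{\sqrt{\Delta_0}}{\Delta},\qquad\text{so that}\quad J\beta=\frac1\Delta,\quad \frac J\beta=\frac{\Delta}{\Delta_0}.$$
The Nishimori line is $\beta=J$. Errors are measured up to the global sign of $x^{(0)}$, and $N\to\infty$ is taken before the number of iterations grows.

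Let $W$ be a standard Gaussian and $\psi(\gamma)=\mathbb E\tanh^2(\gamma+\sqrt\gamma W)$. We use the following facts [2, 3]. The ratio $\psi(\gamma)/\gamma$ decreases strictly from $1$, with slope $-1$ at the origin. For $\Delta_0<1$ the equation $Q=\psi(Q/\Delta_0)$ therefore has a unique positive root $Q_B$. The Bayes-optimal error is $\mathrm{MMSE}=1-Q_B$, and matched AMP attains it. The optimally scaled top eigenvector of $Y$ (PCA) has $M=Q=1-\Delta_0$ and error $\Delta_0$.

### C. Ferromagnetically biased SK model and related work

After a gauge transformation, the assumed posterior is the Sherrington–Kirkpatrick (SK) model with bias $J$ at inverse temperature $\beta$. Its equilibrium properties, and those of more general mismatched models, are studied rigorously in [4–6]. These works do not treat ASP fixed points with a freely chosen $s$.

An earlier survey propagation algorithm for a dense inference problem is due to Kabashima [7]. ASP was extended to generalized linear models in [8]. Vector versions with one and with $k$ steps of replica symmetry breaking appear in [9], so the idea of a $k$-step algorithm is not ours. To our knowledge, the three statements above have remained open.

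We borrow two methods. The passage from the stability criterion to point-wise convergence, and the two-replica function used in Theorem 7, are due to Bolthausen [10]. Lopatto [11] proved shape inequalities for the Parisi equation by the maximum principle. These include the concavity of $f$ and the log-concavity of $f'$ for Parisi parameters in $[0,1]$ (see also [6] for concavity). We use the same method to cover negative parameters, which occur in [1], and to prove the convexity of $\operatorname{artanh}f$.

## II. Properties of approximate survey propagation

### A. Reminder of ASP and its state evolution

Fix variances $v_1,\dots,v_k\ge0$ and Parisi parameters $s_1,\dots,s_k$. We call the parameters *admissible* if $s_1\le\dots\le s_k\le1$, or if $k=1$ and $s=s_1$ is any real number. This is assumed throughout. Define
$$\Psi_k(h)=\log\cosh\beta h,\qquad \Psi_{j-1}(h)=\frac1{s_j}\log\mathbb E\,e^{s_j\Psi_j(h+\sqrt{v_j}W)},$$
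with a plain expectation when $s_j=0$. Put $\theta_j=\Psi_j'/\beta$. The denoiser is $f=\theta_0$.

Given $X_0=h$, let $X_j$ have the law of $X_{j-1}+\sqrt{v_j}W$ reweighted by $e^{s_j\Psi_j(X_j)}$. Brackets $\langle\cdot\rangle$ denote the average over this chain.

With $A=Y/\sqrt{N\Delta_0}$, the algorithm is
$$h^t=A\hat x^t-b^t\hat x^{t-1},\qquad \hat x^{t+1}=f_t(h^t),\qquad b^{t+1}=\frac1N\sum_if_t'(h_i^t),$$
where $f_t$ uses the current variances. The state evolution maps $(M,Q,v)$ to
$$M^+=\mathbb Ef(h),\qquad Q^+=\mathbb Ef(h)^2,\qquad v_j^+=\mathbb E\big\langle\theta_j(X_j)^2-\theta_{j-1}(X_{j-1})^2\big\rangle, \tag{1}$$
where $h\sim\mathcal N(JM,Q)$. Its fixed points are the $k$-RSB equations with overlaps $q_j=Q+v_1+\dots+v_j$. At a fixed point, the error and the stability parameter are
$$\mathrm{MSE}=1-2M+Q,\qquad \lambda_{\rm I}=1-\mathbb Ef'(h)^2 .$$
As in [1], a fixed point is *stable* if $\lambda_{\rm I}>0$.

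For $k=1$ this is the algorithm of [1], with $T=\beta h$ and $\Delta^{(0)}=v$. For $s=1$ or $v=0$ it is AMP, with $f=\tanh\beta h$. We call the corresponding equations for $(M,Q)$ replica symmetric (RS).

For $k=1$ and $v>0$, write $X=X_1$ and $\theta=\tanh\beta X$, so that $f=\langle\theta\rangle$. Differentiation and Gaussian integration by parts give
$$f'=\beta\big[1-\langle\theta^2\rangle+s(\langle\theta^2\rangle-f^2)\big],\qquad \partial_h\langle\,\cdot\,\rangle=\frac{\operatorname{Cov}(\,\cdot\,,X)}{v},\qquad \langle X\rangle=h+s\beta vf. \tag{2}$$
Averaging the first identity over $h$ yields
$$(1-s)v^+=1-Q^+-\mathbb Ef'/\beta . \tag{3}$$

### B. The rigorous approach

Two initializations are allowed. The first is $\hat x^0=M^0x^{(0)}+\sqrt{Q^0-(M^0)^2}\,w$ and $b^0=0$, with $w$ an independent standard Gaussian vector. The second is the spectral start for $\Delta_0<1$. There $\hat x^0$ is the top eigenvector of $Y$, scaled to squared norm $(1-\Delta_0)N$, and $h^0=J\hat x^0$.

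We use the state evolution theorem for continuously differentiable Lipschitz denoisers; see [12] for the first start and [13, Theorem 1] for the second. It says that, for each fixed $t$, the empirical law of $x_i^{(0)}(h^0_i,\dots,h_i^t)$ converges almost surely in quadratic Wasserstein distance to a Gaussian vector $(h_0,\dots,h_t)$. The limit has $h_t\sim\mathcal N(JM^t,Q^t)$ and
$$\operatorname{Cov}(h_{t+1},h_{t'+1})=\mathbb Ef_t(h_t)f_{t'}(h_{t'}).$$
The variances $v_j$ may be updated by (1) or held fixed.

**Theorem 1 (Stability implies point-wise convergence).** *If the state evolution converges to a stable fixed point with $Q>0$, then*
$$\lim_{t\to\infty}\ \sup_{t'>t}\ \lim_{N\to\infty}\frac1N\|\hat x^t-\hat x^{t'}\|^2=0 .$$

*Proof.* We follow [10]. Write $h_t=JM^t+\sqrt{Q^t}W_t$. By the covariance formula, the inner limit is $d_{t,t'}^2$, where $d_{t,t'}=\|\sqrt{Q^t}W_t-\sqrt{Q^{t'}}W_{t'}\|_2$.

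Expand in Hermite polynomials and use $1-\rho^n\le n(1-\rho)$ for $\rho\in[-1,1]$. This gives
$$\|f(JM+\sqrt QW_t)-f(JM+\sqrt QW_{t'})\|_2^2\le(1-\lambda_{\rm I})\,Q\,\|W_t-W_{t'}\|_2^2 .$$
Since the parameters converge, $d_{t+1,t'+1}\le\sqrt{1-\lambda_{\rm I}}\,d_{t,t'}+\epsilon_t+\epsilon_{t'}$ with $\epsilon_t\to0$. The $d_{t,t'}$ are bounded, so the claim follows. ∎

### C. Shape of the denoiser

The first lemma is proved in Appendix A.

**Lemma 1.**

*(a) The function $f$ is smooth, odd, strictly increasing, and concave on $[0,\infty)$. As $h\to\infty$,*
$$1-f(h)\sim2\exp\Big(-2\beta h+2\beta^2\sum_j(1-s_j)v_j\Big).$$

*(b) If $s_k\le1$, then $f'$ is log-concave and $\operatorname{artanh}f$ is convex on $[0,\infty)$.*

*(c) For $k=1$ and $h>0$, $f(h)$ is nondecreasing in $s$. If $s\le0$, then $f'(0)\le\beta/(1+|s|\beta^2v)$.*

In the next two lemmas, $h\sim\mathcal N(\mu,\sigma^2)$ with $\mu>0$, and $g(h)=\tanh(\mu h/\sigma^2)$ is the true posterior mean. Since $\mathbb E[\operatorname{sign}h\mid|h|]=g(|h|)$, every odd function $a$ satisfies
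$$\mathbb Ea(h)=\mathbb E[a(h)g(h)] . \tag{4}$$

**Lemma 2.** *The ratio $\mathbb Ef(h)/\mu$ is strictly decreasing in $\mu$ and in $\sigma$, and*
$$\mathbb Ef'(h)<\mathbb Ef(h)/\mu<\mathbb Ef'(\sigma W)\le f'(0).$$
*For $\mu\ge0$, $\mathbb Ef^2$ is nondecreasing in $\mu$, and $\mathbb Ef^2/\sigma^2$ is strictly decreasing in $\sigma$.*

*Proof.* By (4) and concavity, $\partial_\mu^2\mathbb Ef=2\partial_{\sigma^2}\mathbb Ef=\mathbb E[f''g]<0$. Also $\mathbb Ef=0$ at $\mu=0$. This proves the first sentence.

Next, $\partial_\mu\mathbb Ef^2=2\mathbb E[ff'g]\ge0$. Write $h=\sigma(r+W)$. The quantity $\mathbb Ef^2/\sigma^2$ increases with $r$, and decreases strictly with $\sigma$ at fixed $r$ by concavity. Finally, $r=\mu/\sigma$ is nonincreasing in $\sigma$. ∎

The last assertion is the Latała–Guerra lemma [14] when $f=\tanh\beta h$. Lemma 2 shows that
$$M^+=M>0\quad\Longrightarrow\quad \mathbb Ef'<1/J<f'(0). \tag{5}$$

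Let $\mathcal C$ be the class of continuous odd functions $F$ with $F(\infty)=1$ such that, on $[0,\infty)$, $F$ is concave and $\operatorname{artanh}F$ is convex. The value $+\infty$ is allowed for $\operatorname{artanh}F$. The class is invariant under rescaling of the argument.

For $0<c\le1$, the function $\operatorname{artanh}(c\tanh z)$ has derivative $c/(1+(1-c^2)\sinh^2z)$, so it is concave on $[0,\infty)$. Hence, for $F\in\mathcal C$, the function $\operatorname{artanh}F-\operatorname{artanh}(cg)$ is convex there and vanishes at $0$. This gives the **crossing property**: *if $F=cg$ at a point $h_0>0$, then $F\le cg$ on $(0,h_0)$ and $F\ge cg$ on $(h_0,\infty)$.*

**Lemma 3.** *Let $F\in\mathcal C$ and suppose that $c=\mathbb EF^2/\mathbb EF\le1$. Then $F'(0)\le c\mu/\sigma^2$. Moreover,*
$$\mathbb E[\omega F(cg-F)]\ge0$$
*for every integrable $\omega$ that is a nonincreasing function of $|h|$.*

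*Proof.* By (4), $\mathbb E[F(cg-F)]=0$, so $F=cg$ at some $h_0>0$. The crossing property gives the bound on $F'(0)$. It also gives $(\omega-\omega(h_0))F(cg-F)\ge0$ everywhere. ∎

**Lemma 4.** *At a fixed point with $M\ge Q>0$, we have $f\in\mathcal C$, $f'$ is log-concave, and $f'(0)\le J$.*

*Proof.* Here $c=Q/M\le1$ and $\mu/\sigma^2=J/c$. By Lemmas 1 and 3, it suffices to exclude the case $k=1$, $s>1$, $v>0$.

The function $\theta$ is increasing and $\beta$-Lipschitz, so $\operatorname{Var}\theta\le\beta\operatorname{Cov}(\theta,X)$. By (2) and (5),
$$v=\mathbb E\operatorname{Var}\theta\le\beta v\,\mathbb Ef'<\beta v/J .$$
Thus $\beta>J$. Lemma 1(c) now gives $f\ge\tanh\beta h>\tanh Jh\ge cg$ for $h>0$. This contradicts $\mathbb E[f(cg-f)]=0$. ∎

## III. Behaviour and performance of ASP

### A. Mean-squared error

It is convenient to use $z\sim\mathcal N(\gamma,\gamma)$, whose posterior mean is $g=\tanh z$. For even functions $a$,
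$$\mathbb Ea(z)=n_\gamma\int_0^\infty a(z)\cosh z\;e^{-z^2/2\gamma}\,dz,\qquad n_\gamma=\frac{2e^{-\gamma/2}}{\sqrt{2\pi\gamma}} . \tag{6}$$
Call $F$ *balanced* at $\gamma$ if $\mathbb EF=\mathbb EF^2$, and denote this common value by $Q_F$. At a fixed point with $M=Q$, the function $F(z)=f(z/J)$ is balanced at $\gamma=Q/\Delta_0$.

The worst balanced element of $\mathcal C$ turns out to be a clipped linear function,
$$C_L(z)=\max\{-1,\min\{z/L,1\}\}.$$

**Lemma 5.** *Let $\gamma>0$ and $F\in\mathcal C$.*

*(a) If $F'(0)\le1/2$, then $\mathbb EF>\mathbb EF^2$.*

*(b) If $F$ is balanced, then $1/2<F'(0)\le1$ and $Q_F>\gamma/(1+\gamma)$.*

*(c) There is a unique $L=L(\gamma)\in(1,2)$ for which $C=C_L$ is balanced. Every balanced $F$ satisfies $Q_F\ge Q_C=:\psi_{\rm clip}(\gamma)$.*

*Proof.* (a) Let $z_*\in(1,2)$ solve $g(z)=z/2$. Since $F\le z/2$, we have $F<g$ on $(0,z_*)$. If $F\le g$ on all of $(0,\infty)$, we are done.

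Otherwise $F$ crosses $g$ at some $z_0\ge z_*$, and concavity gives $F\ge zg(z_0)/z_0$ on $(0,z_0)$. Since $g-z/2<0$ on $(z_*,2)$,
$$\int_0^{z_0}F(g-F)\cosh z\,dz\ge\frac{g(z_0)}{z_0}\int_0^2z\Big(g-\frac z2\Big)\cosh z\,dz=\frac{4e^{-2}g(z_0)}{z_0}.$$
On the other hand,
$$\int_{z_0}^\infty F(F-g)\cosh z\,dz\le\int_{z_0}^\infty(1-g)\cosh z\,dz=e^{-z_0}.$$
The first bound exceeds the second, because $z_0e^{-z_0}\le e^{-1}<4e^{-2}\tanh1$. The decreasing weight $e^{-z^2/2\gamma}$ in (6) preserves this inequality, so $\mathbb E[F(g-F)]>0$.

(b) The bounds on $F'(0)$ follow from (a) and Lemma 3. Apply Lemma 3 with $\omega=-z/F$, and then Cauchy–Schwarz:
$$\gamma=\mathbb E[zg]\le\mathbb E[zF]<\sqrt{\gamma(1+\gamma)Q_F}.$$

(c) We have $C_L\in\mathcal C$. The quantity $\mathbb E[C_L(g-C_L)]$ is negative at $L=1$, and positive at $L=2$ by (a). So a balanced $C_L$ exists.

For $z>0$, a balanced $F$ obeys $F\ge\tanh(F'(0)z)\ge F'(0)g>g/2$. Two balanced elements $F_1,F_2$ satisfy $\mathbb E[(F_1-F_2)(F_1+F_2-g)]=0$. They therefore cannot be ordered on $(0,\infty)$ unless they are equal. In particular $L$ is unique, and hence continuous in $\gamma$.

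If $F=g$, the inequality $Q_F\ge Q_C$ is Cauchy–Schwarz. Suppose then that $F\ne g$ and $F\ne C$. Let $z_F$ and $z_C<L$ be the unique positive points where $F$ and $C$ cross $g$.

*Case $z_F\le z_C$.* Put $c=C(z_F)/F(z_F)\le1$. The ratio $C/F$ is nondecreasing on $(0,L]$ and is at least $1$ beyond $L$. Hence $(C-cF)(F-g)\ge0$ everywhere. Taking expectations,
$$Q_C=\mathbb E[Cg]\le\mathbb E[CF]\le\sqrt{Q_CQ_F}.$$

*Case $z_F>z_C$.* The difference $F-C$ is concave on $[0,L]$, negative at $z_C$, and nonpositive beyond $L$. It is positive somewhere, because $F$ and $C$ are not ordered. So it changes sign once, from positive to negative, at some $z_1<z_C$.

Put $c=C(z_1)/g(z_1)\in(1/2,1)$. By the crossing property, both $F$ and $C$ lie below $cg$ before $z_1$ and above it afterwards. Hence $(F-C)(2cg-F-C)\ge0$. The expectation of this product is $(2c-1)(Q_F-Q_C)$. ∎

Let $Q_{\rm clip}$ be the smallest positive root of $Q=\psi_{\rm clip}(Q/\Delta_0)$. By Lemma 5(b), the right side exceeds $Q$ for $0<Q\le1-\Delta_0$. Thus $Q_{\rm clip}>1-\Delta_0$.

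**Theorem 2 (Error under the restored Nishimori condition).** *A fixed point with $M>0$ requires $\Delta_0<1$. It satisfies*
$$\mathrm{MSE}>\mathrm{MMSE}$$
*unless $\Delta=\Delta_0$ and $(1-s_j)v_j=0$ for all $j$, in which case the algorithm is matched AMP. If $M=Q$, then also*
$$\mathrm{MSE}\le1-Q_{\rm clip}<\Delta_0 .$$

*Proof.* Put $\gamma=J^2M^2/Q$. As in [3], identity (4) and Cauchy–Schwarz give $M^2\le Q\psi(\gamma)$, that is, $\Delta_0\gamma\le\psi(\gamma)$. Hence $\Delta_0<1$ and $M^2/Q\le Q_B$. Therefore
$$\mathrm{MSE}=1-\frac{M^2}Q+\frac{(M-Q)^2}Q\ge1-Q_B .$$
Equality requires $M=Q$ and $f\propto g$, so that $f(h)=\tanh Jh$. Comparing tails in Lemma 1(a) forces $\beta=J$ and $\sum_j(1-s_j)v_j=0$. For admissible parameters, all terms of this sum have the same sign.

If $M=Q$, Lemmas 4 and 5 give $Q\ge\psi_{\rm clip}(Q/\Delta_0)$. By continuity, $Q\ge Q_{\rm clip}$. ∎

Theorem 6 constructs fixed points with $M=Q>0$ and $\Delta\ne\Delta_0$. Together with Theorem 2, it refutes statement 1.

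The same argument applies to the AMP example of [1] with a Rademacher–Bernoulli prior. Its denoiser has the form $\sinh B/(c+\cosh B)$ with $B=\beta h$. This equals $\tanh(B\Delta/\Delta_0)$ only if $\Delta/\Delta_0\in\{1,1/2\}$, whereas the example has $\Delta/\Delta_0=5/8$.

The next result, proved in Appendix B, gives the size of the gap at both ends of the phase diagram. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. Define $L_0\approx1.797$ and $y_0\approx0.481$ as the unique positive roots of
$$(L_0+2)\tanh L_0=2L_0,\qquad y_0+\frac{\varphi(y_0)}{\Phi(y_0)}=1 .$$

**Theorem 3 (Sharp size of the excess error).** *Consider any sequence of fixed points with $M=Q>0$.*

*(a) If $\Delta_0\to0$, then*
$$\limsup\frac{\mathrm{MSE}}{\mathrm{MMSE}}\le\frac{2\sinh L_0}{\pi L_0}\approx1.039 .$$
*If in addition $k=1$ and $\Delta/\Delta_0\to0$, the ratio converges to this value.*

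*(b) If $k=1$, $\Delta_0\to1$ and $\Delta\to0$, then*
$$\frac{\mathrm{MSE}-\mathrm{MMSE}}{(1-\Delta_0)^2}\to\frac{(1-y_0)^4}6\approx0.012 .$$

Theorem 6(a) provides sequences for both limits. At $\Delta_0=0.95$, the leading term in (b) is about $3\times10^{-5}$. A gap of this size would not be visible in the plots of [1].

### B. Point-wise convergence of ASP

**Theorem 4 (The Nishimori condition implies stability).** *Every fixed point with $M\ge Q>0$ satisfies*
$$\lambda_{\rm I}>1-f'(0)/J\ge0 .$$

*Proof.* By concavity, (5) and Lemma 4,
$$\mathbb Ef'^2\le f'(0)\,\mathbb Ef'<f'(0)/J\le1 .\qquad∎$$

This is statement 2. It relies on the shape of the ASP denoiser and fails for an arbitrary mismatch. Indeed, take an unstable RS fixed point with $M>0$. Replace the assumed prior by $\pm b$ and $\Delta$ by $b^2\Delta$, with $b=M/Q$. This multiplies the estimate by $b$, so it restores $M=Q$ and leaves the instability unchanged.

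Stability alone does not say that the fixed point can be reached. The next theorem gives a basin of attraction.

**Theorem 5 (Convergence from a spectral start).** *Consider a fixed point with $M=Q=Q_*>0$, and hold the $v_j$ at their fixed-point values. The state evolution converges to it from every start with*
$$0<Q^0\le M^0,\qquad (M^0)^2/Q^0\le Q_* .$$
*In particular, ASP with the spectral start converges point-wise, and its error tends to $1-Q_*$.*

*Proof.* Use the coordinates $r=JM/\sqrt Q$ and $\sigma=\sqrt Q$, so that $h=\sigma(r+W)$. The allowed starts form the triangle
$$S=\{0<J\sigma\le r\le r_*\}.$$
The fixed point $(r_*,\sigma_*)$ is its greatest element for the componentwise order.

*Step 1: $M^+\ge Q^+$ on $S$.* With $\kappa=r/\sigma\ge J$, the difference $M^+-Q^+$ is a positive multiple of
$$\int_0^\infty f\,\big[(1-f)e^{\kappa h}-(1+f)e^{-\kappa h}\big]e^{-h^2/2\sigma^2}dh .$$
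This integral increases with $\kappa$. At $\kappa=J$ it is nonnegative, by Lemma 3 applied at the fixed point with $\omega=\exp[-h^2(\sigma^{-2}-\sigma_*^{-2})/2]$.

*Step 2: the map $(r,\sigma)\mapsto(r^+,\sigma^+)$ preserves order on $S$.* By Lemma 2 and the monotonicity of $f$, $\sigma^+$ increases in both variables. Next,
$$\partial_r\log r^+=\sigma\Big(\frac{\mathbb Ef'}{M^+}-\frac{\mathbb E[ff']}{Q^+}\Big)\ge0 .$$
Indeed, $|f|$ increases and $f'$ decreases with $|h|$, so Chebyshev's inequality gives $\mathbb E[ff']\le\mathbb E|f|\,\mathbb Ef'$. In addition, $M^+\mathbb E|f|\le Q^+$.

For the last derivative, put $e=hf'/f$. Log-concavity of $f'$ shows that $1/e=\int_0^1f'(ah)/f'(h)\,da$ is nondecreasing in $|h|$. By Step 1, $c=Q^+/M^+\le1$. Identity (4) and Lemma 3 then give
$$\sigma\partial_\sigma\log r^+=\frac{\mathbb E[ef(cg-f)]}{Q^+}\ge0 .$$
Since $S$ is convex, the map preserves order. With Step 1, it follows that it sends $S$ into itself.

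*Step 3: the fixed point is unique in $S$.* Every fixed point has $\mathbb Ef/\mu=1/J$, where $\mu=r\sigma$. On $S$ we have $\mu\le\mu_*$ and $\sigma\le\sigma_*$. Lemma 2 forces equality in both.

*Step 4: a lower barrier.* As $\sigma\to0$ at fixed $r$,
$$r^+\to\frac{Jr}{\sqrt{1+r^2}},\qquad \frac{\sigma^+}\sigma\to f'(0)\sqrt{1+r^2}.$$
By Step 2, $r^+\ge Jr/\sqrt{1+r^2}$ on $S$. Hence $\liminf r^t\ge\sqrt{J^2-1}$.

Since $Jf'(0)>1$ by (5), we can choose $0<r_-<\sqrt{J^2-1}$ with $f'(0)\sqrt{1+r_-^2}>1$. Fix a time $t$ with $r^t\ge r_-$. For small $\sigma_-$, the point $(r_-,\sigma_-)$ lies in $S$, below $(r^t,\sigma^t)$, and below its own image. Its orbit increases to a fixed point in $S$, which is $(r_*,\sigma_*)$ by Step 3. The given orbit is squeezed between this orbit and the fixed point.

Finally, the spectral start belongs to $S$ because $Q_*>1-\Delta_0$ by Theorem 2. Theorems 1 and 4 give point-wise convergence. ∎

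### C. Choice of the Parisi parameter

From now on $k=1$ and $\Delta_0<1$.

**Theorem 6 (Restoring the Nishimori condition).** *There is an $s<1$ and a fixed point with $v>0$ and $M=Q>0$ in each of the following cases:*

*(a) $\Delta<\Delta_0$ and $Q_B<(1-\Delta)(1-\Delta/\Delta_0)$.*

*(b) $\Delta<1$ and the RS equations have no solution with $M>0$. In this case $s\in(0,1)$.*

Condition (a) holds for all small $\Delta$. As $\Delta_0\to1$, it eventually holds for every fixed $\Delta<1$.

*Proof.* Set $M=Q$ in the input of (1), and define
$$G(s,Q,v)=\big(M^+-Q^+,\ \ M^+-Q,\ \ Q^++v^+-Q-v\big).$$
We seek a zero of $G$. On a compact box, apply Brouwer's theorem to the map that adds $G$ and then projects back onto the box. This gives a point at which $G_i\ge0$ unless the $i$th coordinate is at its lower end, and $G_i\le0$ unless it is at its upper end.

We use three observations:

- $G_2<0$ at $Q=1$, and $G_3<0$ at $v=1$.
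- If $\beta>J$, then $G_1<0$ when $s=1$ or $v=0$, because $f=\tanh\beta h>g$ for $h>0$.
- If $G_1=0$ and $Q\le1-\Delta_0$, then $G_2>0$, by Lemma 5(b).

(a) Here $\beta>J$. Put $v_-=(1-\Delta)(1-\Delta/\Delta_0)-Q_B$ and use the box
$$[s_-,1]\times[1-\Delta_0,1]\times[v_-,1].$$
By Lemma 1(c), we can choose $s_-<0$ so that $f'(0)\le J/2$ on the face $s=s_-$. There $G_1>0$ by Lemma 5(a). At the Brouwer point we therefore have $s<1$ and $G_1=0$, and then $G_2=0$. It remains to show that $v^+>v$ if $v=v_-$.

The proof of Theorem 2 uses only the equations for $M$ and $Q$, so $Q\le Q_B$. By (3) and (5),
$$(1-s)v^+>1-Q_B-\Delta .$$
If $s<0$, Lemma 1(c) and $f'(0)>1/J$ give $|s|v<(\beta J-1)/\beta^2=\Delta(1-\Delta)/\Delta_0$. Whatever the sign of $s$, we obtain at $v=v_-$
$$(1-s)v<v_-+\frac{\Delta(1-\Delta)}{\Delta_0}=1-Q_B-\Delta .$$
Hence $v^+>v$, as required.

(b) Let $q_0$ be the largest root of $q=\mathbb E\tanh^2(\beta\sqrt qW)$. For $M>0$, Lemma 2 shows that the second RS equation has a unique root $q(M)\ge q_0$. This root is continuous in $M$ and tends to $q_0$ as $M\to0$.

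Along this curve, the RS ratio $M^+/M$ tends to $J\beta(1-q_0)$ as $M\to0$, and it is below $1$ at $M=1$. The hypothesis therefore implies
$$J\beta(1-q_0)\le1 .$$
Since $J\beta>1$, we have $q_0>0$. The Gaussian Poincaré inequality gives
$$1\le\beta^2\,\mathbb E\operatorname{sech}^4(\beta\sqrt{q_0}W)<\beta^2(1-q_0),$$
and hence $\beta>J$.

Use the box $[0,1]\times[\epsilon,1]\times[0,1]$, with $0<\epsilon<1-\Delta_0$ small. At the Brouwer point, $G_2\le0$ and $G_3\le0$.

Suppose that $s=0$, so that $G_1\le0$. Then $M^+=\mathbb E\tanh\beta X$ and $Q^++v^+=\mathbb E\tanh^2\beta X$, where $X\sim\mathcal N(JQ,Q+v)$. By Lemma 2, $G_3\le0$ implies $Q+v\ge q_0$, and then
$$M^+<J\beta(1-q_0)Q\le Q .$$
Thus $G_2<0$, which forces $Q=\epsilon$. As $\epsilon\to0$, the slope $f'(0)=\beta\,\mathbb E\operatorname{sech}^2(\beta\sqrt vW)$ is bounded away from zero and is at most $1/J+o(1)$. It follows that $M^+/Q^+=J/f'(0)+o(1)>1$. For small $\epsilon$ this contradicts $G_1\le0$.

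So $s>0$ and $G_1\ge0$. The second observation gives $s<1$ and $v>0$, whence $G_1=G_3=0$. The third gives $Q>1-\Delta_0>\epsilon$, whence $G_2=0$. ∎

We can now prove statement 3.

**Theorem 7 (ASP improves on unstable AMP).** *Let $(M,q)$ be an RS fixed point with $\lambda_{\rm I}<0$, where $M>0$ if the RS equations admit such a solution. Then, for some $s\in[0,1)$, ASP has a stable fixed point with positive overlap and strictly smaller error.*

*(a) If $M>0$, one can take $s=0$. From any $v^0>0$, the state evolution of ASP converges to this fixed point whenever that of AMP, started at $(M^0,Q^0+v^0)$, converges to $(M,q)$.*

*(b) If $M=0$, one can take a fixed point satisfying the Nishimori condition. The error drops from $1+q$ to below $\Delta_0$, and Theorem 5 applies.*

*Proof.* (a) At $s=0$, the pair $(M,Q+v)$ follows the RS state evolution. Let $c_n$ be the orthonormal Hermite coefficients of $W\mapsto\tanh\beta(JM+\sqrt qW)$. When $Q+v=q$,
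$$Q^+=R(Q):=\sum_{n\ge0}c_n^2(Q/q)^n,\qquad R'(Q)=\mathbb Ef'(h)^2 .$$
The function $R$ is increasing and strictly convex. It satisfies $R(0)=M^2>0$ and $R(q)=q$, and instability means $R'(q)>1$. So it has a unique fixed point $Q\in(0,q)$, and $R'(Q)<1$.

The triple $(M,Q,q-Q)$ is thus a stable ASP fixed point. Its error is lower than that of AMP by $q-Q$.

Along a convergent RS trajectory, the maps $v\mapsto v^+$ are increasing, concave and zero at $0$. They converge, with their derivatives, to $v\mapsto q-R(q-v)$, whose slope at $0$ exceeds $1$. Hence $v^t$ stays away from $0$ and tends to the unique positive fixed point $q-Q$.

(b) Instability requires $\beta>1$, so $\Delta<1$. Apply Theorems 6(b), 4 and 2. ∎

## IV. Conclusions and open questions

In the planted SK model, restoring the Nishimori condition makes ASP stable and more accurate than PCA. No finite number of steps of replica symmetry breaking makes it Bayes-optimal at a mismatched noise level. The condition $M=Q$ fixes the scale of the denoiser, and its shape then determines the remaining loss, which we have computed in two limits. Wherever AMP is unstable and $\Delta_0<1$, ASP has a stable fixed point that improves on it.

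Several questions remain. Theorem 5 holds the variances at their fixed-point values. When they are updated as well, Theorems 1 and 4 give point-wise convergence provided the state evolution converges, and we have not proved that proviso for general $s$. The conditions of Theorem 6 are sufficient, and we do not know the exact region in which $M=Q$ can be reached. Finally, our crossing argument uses the binary prior. Sparse priors with a first-order transition would require another one.

## Appendix A: Proof of Lemma 1

Let $m(\tau)$ equal $s_k$ on an interval of length $\beta^2v_k$, then $s_{k-1}$ on an interval of length $\beta^2v_{k-1}$, and so on up to $\bar\tau=\beta^2\sum_jv_j$. By the Cole–Hopf formula, $f(h)=u(\bar\tau,\beta h)$, where
$$u_\tau=\tfrac12u_{xx}+muu_x,\qquad u(0,x)=\tanh x .$$
The explicit recursion shows that $u$ is odd, that $|u|<1$ and $u(\tau,\infty)=1$, and that all its $x$-derivatives are bounded. Below we apply the maximum principle for bounded solutions on each interval where $m$ is constant.

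*Bounds.* The derivative $p=u_x$ solves $p_\tau=\frac12p_{xx}+mup_x+mp^2$, so $p>0$. For $n\ge2$, $\partial_x^nu$ solves a linear equation with the same drift and a bounded zeroth-order coefficient. Its source is a sum of products of two lower derivatives of $u$.

By induction and comparison with $Ce^{C\tau}p$, we get $|\partial_x^nu|\le C_np$. Integrating $|p_x|\le C_2p$ from $|x|$ to $\infty$ gives $p\le C_2(1-|u|)$. Therefore
$$\rho=p_x/p,\qquad K=\frac p{1-u^2}=\partial_x\operatorname{artanh}u$$
are bounded. So are their $x$-derivatives; for $K$, use $K_x=K(\rho+2uK)$.

*Part (a).* The odd function $w=u_{xx}$ solves $w_\tau=\frac12w_{xx}+muw_x+3mpw$. It is initially nonpositive for $x>0$, and it remains so.

For the tail, the Feynman–Kac formula gives $1-u(\bar\tau,x)=\mathbb E[1-\tanh Z]$. Here $Z$ is the endpoint of a diffusion started at $x$, with Brownian part $B$ and time-reversed drift $mu$. As $x\to\infty$, $u\to1$ along the path. By dominated convergence,
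$$e^{2x}\big(1-u(\bar\tau,x)\big)\to2\,\mathbb Ee^{-2B_{\bar\tau}-2\int m}=2e^{2\int(1-m)} .$$

*Part (b).* Now $m\le1$ is nonincreasing. Put $\chi=\rho_x$ and $\mathcal L=\frac12\partial_x^2+(\rho+mu)\partial_x$. Differentiation gives
$$\chi_\tau=\mathcal L\chi+\chi^2+3mp\chi+2mp\rho^2,\qquad p_\tau=\mathcal Lp-p\rho^2+mp^2 .$$
Hence $\Gamma=\chi+2mp$ solves
$$\Gamma_\tau=\mathcal L\Gamma+(\chi+mp)\Gamma .$$
Initially $\Gamma=2(m-1)p\le0$, and each jump of $m$ decreases $\Gamma$. Thus $\Gamma\le0$, which gives $\chi\le0$ as long as $m\ge0$.

Once $m<0$, the source $2mp\rho^2$ in the equation for $\chi$ is nonpositive, so $\chi\le0$ persists. If $m<0$ from the start, use $\chi(0,\cdot)=-2p<0$. This proves that $f'$ is log-concave.

Next,
$$K_\tau=\tfrac12K_{xx}+(m-2K)uK_x-pK(K-m),\qquad K(0,\cdot)=1 .$$
Since $m\le1$ is nonincreasing, $K\ge m$ at all times. The odd function $n=K_x$ vanishes initially and solves
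$$n_\tau=\tfrac12n_{xx}+(m-2K)un_x+2\big[(m-2K)p-un\big]n-p_xK(K-m).$$
For $x>0$ the last term is nonnegative, because $p_x\le0$. Hence $n\ge0$ there, and $\operatorname{artanh}f$ is convex on $[0,\infty)$.

*Part (c).* The case $v=0$ is trivial. For $v>0$, conditioning on $|X|$ gives
$$f(h)=\big\langle\tanh(\beta|X|)\tanh(h|X|/v)\big\rangle .$$
The derivative in $s$ is the covariance of this integrand with $\log\cosh\beta X$. Both increase with $|X|$ when $h>0$, so the covariance is nonnegative.

Finally, $p$ is maximal at $x=0$, so $p_\tau\le sp^2$ there. For $s\le0$ this integrates to $1/p(\bar\tau,0)\ge1+|s|\beta^2v$. ∎

## Appendix B: Proof of Theorem 3

Throughout, $\gamma=Q/\Delta_0$, $\gamma_B=Q_B/\Delta_0$ and $F(z)=f(z/J)$. By Theorem 2, $J^2-1<\gamma\le\gamma_B$.

### 1. Low noise

Here $\gamma\to\infty$. By (6), every limit point $L$ of $L(\gamma)$ satisfies
$$0=\int_0^\infty C_L(g-C_L)\cosh z\,dz=\frac{2L\cosh L-(L+2)\sinh L}{L^2}.$$
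The function $2L\coth L-L-2$ is strictly convex and vanishes at $0$ with slope $-1$. Its positive root is therefore unique, and $L(\gamma)\to L_0$. Using (6) again,
$$1-\psi_{\rm clip}(\gamma)\sim n_\gamma\int_0^{L_0}\Big(1-\frac{z^2}{L_0^2}\Big)\cosh z\,dz=n_\gamma\frac{\sinh L_0}{L_0},\qquad 1-\psi(\gamma)\sim n_\gamma\frac\pi2 .$$
Since $1-Q\le1-\psi_{\rm clip}(\gamma)$, both errors are exponentially small in $J^2$. Hence $\gamma$ and $\gamma_B$ both equal $J^2-o(1)$, and $n_\gamma\sim n_{\gamma_B}$. This proves the upper bound.

Now let $k=1$ and $J/\beta=\Delta/\Delta_0\to0$. Then $v>0$ eventually, since $f'(0)\le J<\beta$. As $Q+v\le1$, we also have $J^2v\to0$.

If $s\ge0$ along a subsequence, Lemma 1(c) gives
$$F(z)\ge\mathbb E\tanh\big[(\beta/J)(z+J\sqrt vW)\big]\to1\qquad\text{for all }z>0 .$$
This contradicts $F(z)\le z$. So $s<0$ eventually.

Put $\ell=|s|\beta Jv$. Lemmas 1(c) and 5(b) give $1/2<F'(0)\le1/\ell$, so $\ell<2$. By (2),
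$$\langle JX\rangle=z-\ell F(z),\qquad \operatorname{Var}(JX)=J^2v\,(1-\ell F'(z))\le J^2v\to0 .$$
The functions $F$ are $1$-Lipschitz. Along a subsequence, $\ell\to\ell_\infty$ and $F\to F_\infty$ locally uniformly.

Recall that $F=\langle\tanh[(\beta/J)JX]\rangle$. For $z>0$, it follows that $F_\infty(z)=1$ if $z>\ell_\infty F_\infty(z)$. The reverse strict inequality would force $F_\infty(z)=-1$, which is impossible. Hence $\ell_\infty>0$ and $F_\infty=C_{\ell_\infty}$.

In particular $F(3)\to1$, so by the crossing property $g\le F\le1$ on $[3,\infty)$ eventually. Since $(1-g)\cosh z=e^{-z}$, dominated convergence applies in (6). The balance condition gives $\ell_\infty=L_0$, and then
$$1-Q=\mathbb E(1-F^2)\sim n_\gamma\frac{\sinh L_0}{L_0}.$$
This holds along every such subsequence, which proves (a).

### 2. The detection threshold

Here $J\to1$, $\beta\to\infty$ and $\gamma\sim\gamma_B\sim1-\Delta_0$. By (5) and Lemma 4, $f'(0)\to1$. By (3), $(1-s)v\to1$.

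We claim that $v\to1$ and that $s\beta$ is bounded. If $s<0$, both follow from $|s|\beta v\le1/f'(0)$. If $s\ge0$, then $(1-s)v\le v\le1$ gives $v\to1$. In that case (2), evaluated at $h=0$, gives
$$f'(0)\ge s\beta\langle\theta^2\rangle\ge s\beta\,\mathbb E\tanh^2(\beta\sqrt vW),$$
and the last expectation tends to $1$.

Along a subsequence, $s\beta\to y$. The function $f$ is a ratio of Gaussian convolutions whose integrands converge and are uniformly bounded by $Ce^{C|x|}$. So $f$ converges locally uniformly, with all its derivatives, to
$$f_\infty(h)=\frac{\mathbb E[\operatorname{sign}(h+W)e^{y|h+W|}]}{Z(h)},\qquad Z(h)=\mathbb Ee^{y|h+W|}.$$
This limit satisfies
$$f_\infty'=\frac{2\varphi(h)}{Z}+y(1-f_\infty^2),\qquad \frac{Z'}Z=yf_\infty .$$
The condition $f_\infty'(0)=1$ reads $y+\varphi(y)/\Phi(y)=1$. The left side is the mean of $\mathcal N(y,1)$ conditioned to be positive, which is strictly increasing in $y$. Thus $y=y_0$. Two more derivatives give
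$$f_\infty'''(0)=-(1-y_0)(1+y_0)-2y_0=-2+(1-y_0)^2 .$$
Since $\tanh'''(0)=-2$, we have, uniformly in $z$,
$$g-\frac F{F'(0)}=\delta z^3+O(|z|^5),\qquad \delta\to-\frac{(1-y_0)^2}6 .$$

The balance condition says that $g-F$ is orthogonal to $F$. Hence $\psi(\gamma)-Q=\mathbb E(g-F)^2$ is the squared distance from $g-F/F'(0)$ to the line spanned by $F$. As $\gamma\to0$, both $z/\sqrt\gamma$ and $F(z)/\sqrt\gamma$ tend to $W$, with all moments. Therefore
$$\psi(\gamma)-Q\sim\delta^2\gamma^3\,\mathbb E(W^3-3W)^2\sim\frac{(1-y_0)^4}6\gamma^3 .$$

Finally, $Q/\gamma=\Delta_0=\psi(\gamma_B)/\gamma_B$, and the slope of $\psi(\gamma)/\gamma$ tends to $-1$. Thus
$$\mathrm{MSE}-\mathrm{MMSE}=\Delta_0(\gamma_B-\gamma)\sim\frac{\psi(\gamma)-Q}\gamma\sim\frac{(1-y_0)^4}6(1-\Delta_0)^2 .\qquad∎$$

## References

[1] F. Antenucci, F. Krzakala, P. Urbani, L. Zdeborová, *Approximate survey propagation for statistical inference*, arXiv:1807.01296.

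[2] Y. Deshpande, E. Abbe, A. Montanari, *Asymptotic mutual information for the balanced binary stochastic block model*, Inf. Inference 6 (2017).

[3] A. Montanari, R. Venkataramanan, *Estimation of low-rank matrices via approximate message passing*, Ann. Statist. 49 (2021).

[4] F. Camilli, P. Contucci, E. Mingione, *An inference problem in a mismatched setting: a spin-glass model with Mattis interaction*, SciPost Phys. 12, 125 (2022).

[5] A. Guionnet, J. Ko, F. Krzakala, L. Zdeborová, *Estimating rank-one matrices with mismatched prior and noise: universality and large deviations*, arXiv:2306.09283.

[6] Y. R. Pei, *Vertical and reentrant ferromagnetic boundaries below the Nishimori point*, arXiv:2609.37479.

[7] Y. Kabashima, *A CDMA multiuser detection algorithm based on survey propagation*, arXiv:cs/0506062.

[8] L. Saglietti, Y. M. Lu, C. Lucibello, *Generalized approximate survey propagation for high-dimensional estimation*, arXiv:1905.05313.

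[9] Q. Chen, H. Zhang, H. Zhu, *Vector approximate survey propagation*, arXiv:2311.05111; *K-step vector approximate survey propagation*, arXiv:2410.20902.

[10] E. Bolthausen, *An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model*, Commun. Math. Phys. 325 (2014).

[11] P. Lopatto, *Full replica symmetry breaking in the Sherrington–Kirkpatrick model*, arXiv:2607.11756.

[12] O. Y. Feng, R. Venkataramanan, C. Rush, R. J. Samworth, *A unifying tutorial on approximate message passing*, Found. Trends Mach. Learn. 15 (2022).

[13] M. Mondelli, R. Venkataramanan, *PCA initialization for approximate message passing in rotationally invariant models*, arXiv:2106.02356.

[14] M. Talagrand, *Mean Field Models for Spin Glasses*, Vol. I, Springer (2011).
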